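# Enveloping algebras in the Bockstein spectral sequence beyond Anick's range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be an odd prime. Scott proved that if $X$ is a $q$-connected finite complex of dimension at most $qp$, then every page of the mod $p$ homology Bockstein spectral sequence of $\Omega X$ is the enveloping algebra of a differential graded Lie algebra. We improve this in two ways. First, for any connected homotopy-associative H-space of finite type, if one page is primitively generated then all later pages are enveloping algebras. Second, Scott's full conclusion holds up to dimension $2q(p-1)$, provided the top Steenrod power vanishes on the odd-degree cohomology of $X$. It follows that the optimal unconditional dimension bound is $2p\lceil q/2\rceil$ for $q\ge2$. For $q=1$ it is $2p-2$ or $2p-1$.

## 1. Introduction

Throughout, $p$ is an odd prime and $R=\mathbb Z_{(p)}$. A space has *finite type* if each of its $R$-homology groups is finitely generated. Graded Lie algebras satisfy $[x,[x,x]]=0$ for odd $x$.

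Let $G$ be a connected homotopy-associative H-space of finite type. Its mod $p$ Bockstein spectral sequences $(E^r,\beta^r)$ in homology and $(E_r,\beta_r)$ in cohomology are dual spectral sequences of Hopf algebras [Br1]. Call $E^r$ **enveloping** if $(E^r,\beta^r)$ is isomorphic, as a differential Hopf algebra, to the universal enveloping algebra of a differential graded Lie algebra (dgl).

### Known results

Let $X$ be a finite $q$-connected CW complex, $q\geq1$, of dimension $n\le qp$.

* Anick [An] proved that the Adams–Hilton model of $X$ over $R$ is the enveloping algebra of a dgl, and that $p$-th powers vanish in $\widetilde H^*(\Omega X;\mathbb F_p)$.
* Halperin [Ha] proved that $H_*(\Omega X;\mathbb F_p)$ is an enveloping algebra.
* Scott [S1, Theorem 1] proved that every $E^r(\Omega X)$ is enveloping.

Scott deduces his theorem from Anick's and the following algebraic result.

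> **Theorem S** [S1, Theorem 3]. If $L$ is a connected, $R$-free dgl of finite type, then every page of the mod $p$ Bockstein spectral sequence of $UL$ is enveloping.

Later work treats loop space homology modulo torsion [S2] and the cohomology of fibres [Me], and revisits Anick's theorem [S3]. All of it keeps the hypothesis $n\le qp$, which is the best range I know of in the literature.

### New results

**Theorem A.** *Let $G$ be a connected homotopy-associative H-space of finite type. If $E^s(G)$ is primitively generated for some $s\ge1$, then $E^r(G)$ is enveloping for every $r>s$. Moreover, $E^r(G)=UL^r$ for a sub-dgl $L^r$ containing the positive-degree images of all maps from spheres and Moore spaces $S^d\cup_{p^i}e^{d+1}$ to $G$.*

By [MM, 4.20], $E^s$ is primitively generated exactly when $p$-th powers of positive-degree elements vanish in $E_s$. Enveloping algebras are primitively generated, so Theorem A gives two exact criteria, with no restriction on dimension or connectivity:

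* All pages are enveloping if and only if the first page is.
* All sufficiently late pages are enveloping if and only if some page is primitively generated.

One cannot replace $r>s$ by $r\ge s$ (Example 1). The next theorem includes the first page.

**Theorem B.** *Let $X$ be a $q$-connected space of finite type, $q\geq1$. Suppose that*

1. *$H^i(X;\mathbb F_p)=0$ for $i>2q(p-1)$;*
2. *$\mathcal P^j:H^{2j+1}(X;\mathbb F_p)\to H^{2jp+1}(X;\mathbb F_p)$ is zero for every $j\ge1$.*

*Then there is a connected, $R$-free dgl $L$ of finite type such that the bar construction on $C^*(X;R)$ is joined to the dual of $UL$ by quasi-isomorphisms preserving products and coproducts. Every page $E^r(\Omega X)$, $r\geq1$, is enveloping.*

Both hypotheses are automatic when $\dim X\le qp$. Let $N(q,p)$ be the largest $N$ such that all pages $E^r(\Omega X)$ are enveloping for every finite $q$-connected complex $X$ of dimension at most $N$. Scott's theorem says that $N(q,p)\ge qp$.

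**Corollary C.** *For $q\ge2$ we have $N(q,p)=2p\lceil q/2\rceil$. For $q=1$ we have $2p-2\le N(1,p)\le 2p-1$.*

Thus for simply connected $n$-complexes, the condition $p\ge n$ improves to $p\ge n/2+1$. For odd $q\ge3$, the condition $p\geq n/q$ improves to the optimal $p\geq n/(q+1)$. I do not decide which of the two values $N(1,p)$ takes.

### Methods and credit

Theorem A is proved in §§2–3, independently of the theorems of Anick, Halperin and Scott. We divide a $p$-th power by $p$, an idea that goes back to the Pontryagin–Thomas operations [Th] and to Browder's work on torsion in H-spaces [Br1, Br2]. Detecting enveloping algebras by divided powers on the dual is an idea of André and Sjödin, also used in [Ha, S1].

Theorem B is proved in §§4–6 by strictifying only the part of the $E_\infty$-structure on cochains that defines the product on the bar construction. The whole structure cannot be strictified, because $\mathcal P^0=\mathrm{id}$; see [FC].

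## 2. A divided $p$-th power on the higher pages

Let $Y$ be a connected space of finite type. Write $\rho$ for reduction to $\mathbb F_p$-coefficients, and put
$$T_j=\{t\in H^*(Y;R):p^jt=0\}.$$
The Bockstein $\delta_j:H^*(Y;\mathbb Z/p^j)\to H^{*+1}(Y;R)$ has image $T_j$ and is right $H^*(Y;R)$-linear. We use the standard description
$$Z_r=\rho H^*(Y;\mathbb Z/p^r),\qquad B_r=\rho T_{r-1},\qquad E_r=Z_r/B_r,\qquad \beta_r[\rho u]=[\rho\delta_ru].$$
Here $Z_r$ is a ring, $B_r$ is an ideal in it, $B_1=0$, and $B_{j+1}/B_j=\beta_jE_j$. Each page satisfies the Künneth formula.

**Fix $r\ge2$.** Call $Y$ *admissible* if $p$-th powers of positive-degree elements vanish in $E_{r-1}(Y)$. Products of admissible spaces are admissible.

Write $\bar t$ for the reduction mod $p^2$ of $t\in H^*(Y;R)$. Let
$$\iota:H^*(Y;\mathbb F_p)\to H^*(Y;\mathbb Z/p^2)$$
be induced by $1\mapsto p$. Its kernel is $B_2$, and its image is the kernel of $\rho$. This image is a square-zero ideal killed by $p$. Also $\iota\rho(v)=pv$ and $v\,\iota(c)=\iota(\rho(v)c)$.

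Let $Y$ be admissible, and let $a\in Z_r$ have degree $2m>0$. Choose a lift $v\in H^{2m}(Y;\mathbb Z/p^2)$ of $a$. By the binomial theorem, $v^p$ does not depend on the lift. Admissibility gives $a^p\in B_{r-1}$, so we can write
$$v^p=\bar t+\iota(c),\qquad t\in T_{r-2},\quad c\in H^{2mp}(Y;\mathbb F_p).\tag{1}$$
Finally, put
$$\Theta(X_1,\dots,X_k)=\frac{(\sum X_i)^p-\sum X_i^p}{p}\in\mathbb Z[X_1,\dots,X_k].$$

**Lemma 1.** *The class $c$ lies in $Z_r$, and $\gamma(a):=[c]\in E_r^{2mp}$ depends only on $a\in Z_r$. The function $\gamma$ is natural for maps of admissible spaces and has the following properties.*

* **(a)** $\beta_r\gamma(a)=[a]^{p-1}\beta_r[a]$.
* **(b)** $\gamma(a_1+\dots+a_k)=\sum\gamma(a_i)+\Theta([a_1],\dots,[a_k])$.
* **(c)** *$\gamma(aa')=0$ if $a,a'\in Z_r$ have positive degrees of the same parity.*
* **(d)** *$\gamma(\rho\delta_j(uw))=0$ if $1\le j<r$ and $u,w\in H^*(Y;\mathbb Z/p^j)$ have positive degrees of opposite parity.*

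We do not claim that $\gamma(a)$ depends only on $[a]\in E_r$. Property (d) will take the place of such a statement.

*Proof.* Suppose $\bar t+\iota(c)=0$ with $t\in T_{r-2}$. Then $\rho t=0$, so $t=pt'$ with $t'\in T_{r-1}$. Hence $\iota(\rho t'+c)=0$, and $c\in\rho T_{r-1}+B_2=B_r$. So (1) determines $c$ modulo $B_r$. Naturality follows by pulling back (1).

Represent $a$ by an $R$-cochain $\alpha$ with $d\alpha=p^rb$. Since $H^*(Y;\mathbb Z/p^r)$ is graded commutative, there are cochains $e,f$ with
$$\sum_{i=0}^{p-1}\alpha^ib\,\alpha^{p-1-i}=p\,\alpha^{p-1}b+de+p^rf.$$
The cochain $\omega=\alpha^p-p^re$ represents $v^p$ modulo $p^2$, and
$$d\omega=p^{r+1}(\alpha^{p-1}b+p^{r-1}f).$$
Its class mod $p$ is $\rho t$. So $\omega=\tau+p\kappa$ for some cocycle $\tau$ representing $t$ and some cochain $\kappa$. Then
$$d\kappa=p^r(\alpha^{p-1}b+p^{r-1}f),$$
and we may take $c$ to be the mod $p$ class of $\kappa$. This proves that $c\in Z_r$. Since $r\geq2$, it also proves (a).

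For (b), apply (1) to $(\sum v_i)^p=\sum v_i^p+p\,\Theta(v_1,\dots,v_k)$.

For (c), let $v,v'$ lift $a,a'$. If the degrees are odd, then $v^2=0$, so $(vv')^p=0$. If they are even, multiplying the two equations (1) gives
$$(vv')^p=\overline{tt'}+\iota(a^pc'+c\,a'^p).$$
Here $tt'\in T_{r-2}$ and $a^pc'+c\,a'^p\in B_r$.

For (d), put $t=\delta_j(uw)$. It suffices to show that $t^p\in T_{r-2}$, since then (1) holds with $v=\bar t$ and $c=0$. This is clear if $j\le r-2$.

Let $j=r-1$. We may assume that $u$ is odd. Then $t^p=\delta_j(z)$, where $z=uw\,t^{p-1}$. Let $U,W\in E_j$ be the classes of $\rho u,\rho w$. Since $U^2=0$ and $W^p=0$, the class of $\rho z$ in $E_j$ is
$$UW\,(\beta_jU\cdot W-U\beta_jW)^{p-1}=U(\beta_jU)^{p-1}W^p=0.$$
If $j=1$, this says that $z=0$. If $j>1$, it implies that $\rho z$ lifts to $H^*(Y;R)$. Then $z$ is the reduction of an integral class plus the image of some $z'$ under $\mathbb Z/p^{j-1}\xrightarrow{p}\mathbb Z/p^j$. Hence $t^p=\delta_{j-1}z'\in T_{r-2}$. ∎

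## 3. Proof of Theorem A

Vanishing of $p$-th powers passes from each cohomology page to the next. So for fixed $r>s$, the space $G$ and its powers are admissible. Let $P\subset E^r(G)$ be the Lie algebra of primitive elements.

**Lemma 2.** *For $a\in Z_r^{2m}(G)$ with $m>0$, for $x\in P_{2m}$, and for $y,z\in P$,*
$$\langle\gamma(a),yz\rangle=0,\qquad \langle\gamma(a),\beta^ry\rangle=0,\qquad \langle\gamma(a),x^p\rangle=-\langle[a],x\rangle.$$

*Proof.* The second formula follows from Lemma 1(a), because primitives annihilate decomposables.

Let $k\geq2$, and let $\mu_k:G^k\to G$ be the iterated product. Call a product $uw\in H^*(G^k;\mathbb Z/p^j)$ *mixed* if $u$ is pulled back from one factor, $w$ is pulled back from the product of the other factors, and both have positive degree. A mixed product restricts to zero on each of the $k$ axes $G\subset G^k$.

By the Künneth formula, $E_j(G^k)$ is spanned in positive degrees by classes pulled back from single factors and classes of mixed products. Apply this to the successive quotients of
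$$Z_r\supset B_r\supset B_{r-1}\supset\dots\supset B_1=0,$$
which are $E_r$ and the groups $\beta_jE_j$ for $j<r$. We obtain
$$\mu_k^*a=\sum_{i=1}^k\mathrm{pr}_i^*a_i+\sum_l d_l,\qquad a_i\in Z_r(G).$$
Each $d_l$ is either $\rho(uw)$ with $uw$ mixed over $\mathbb Z/p^r$, or $\rho\delta_j(uw)$ with $uw$ mixed over $\mathbb Z/p^j$ and $j<r$. Restricting to the axes gives $a_i=a$.

Let $I$ be the augmentation ideal of $E_r(G^k)$. Each $[d_l]$ lies in $I^2$; in the second case it is zero. By Lemma 1(c) and (d), $\gamma(d_l)=0$. Since $\Theta$ is homogeneous of degree $p$, naturality and Lemma 1(b) give
$$\mu_k^*\gamma(a)\equiv\sum_i\mathrm{pr}_i^*\gamma(a)+\Theta(\mathrm{pr}_1^*[a],\dots,\mathrm{pr}_k^*[a])\pmod{I^{p+1}}.\tag{2}$$

A tensor product of $k$ primitives annihilates $I^{k+1}$ and all classes pulled back from a single factor. For $k=2$, the $\Theta$-term lies in $I^p\subset I^3$. Evaluating (2) on $y\otimes z$ therefore gives the first formula.

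For $k=p$, evaluate (2) on $x^{\otimes p}$. Only the monomial $X_1\cdots X_p$ of $\Theta$ contributes, and its coefficient is $(p-1)!\equiv-1$. The result is $-\langle[a],x\rangle^p=-\langle[a],x\rangle$. ∎

For each $m>0$, choose a basis $\{x_i\}$ of $P_{2m}$ and classes $a_i\in Z_r^{2m}$ with $\langle[a_i],x_j\rangle=\delta_{ij}$. Define a linear map
$$\lambda:P_{2mp}\to P_{2m},\qquad \lambda(y)=-\sum_i\langle\gamma(a_i),y\rangle\,x_i.$$
Put $L_{2mp}=\ker\lambda$, and put $L_d=P_d$ when $2p\nmid d$. By Lemma 2, $L$ contains $[P,P]+\beta^rP$. So $L$ is a sub-dgl of $P$.

Lemma 2 also gives $\lambda(x^p)=x$ for all $x\in P_{2m}$. Hence a basis of $L_{2mp}$, together with the $p$-th powers of any basis of $P_{2m}$, is a basis of $P_{2mp}$. By induction on degree, if $\{y_i\}$ is a homogeneous basis of $L$, then
$$\{y_i:|y_i|\text{ odd}\}\ \cup\ \{y_i^{p^e}:|y_i|\text{ even},\ e\ge0\}\tag{3}$$
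is a basis of $P$.

Since $E^r$ is primitively generated, it is the restricted enveloping algebra of $P$ [MM, 6.11]. It therefore has a basis of ordered monomials in (3), with exponents at most $1$ on odd elements and less than $p$ on even elements. Order (3) so that the powers of each $y_i$ are adjacent. By base-$p$ expansion, these monomials are exactly the ordered monomials in the $y_i$ with exponents at most $1$ on odd elements and arbitrary on even elements.

The latter form the Poincaré–Birkhoff–Witt (PBW) basis of $UL$. So the map of differential Hopf algebras $U(L,\beta^r)\to(E^r,\beta^r)$ is an isomorphism.

Finally, let $f:Y\to G$, where $Y$ is a sphere or a Moore space as in the theorem. Products of positive-degree classes vanish in $H^*(Y;\mathbb F_p)$. So $Y$ is admissible, and $f_*$ takes positive-degree classes into $P$. If $0\neq y\in E^r_{2mp}(Y)$, then $H^{2m}(Y;\mathbb F_p)=0$. Hence $f^*\gamma(a_i)=\gamma(0)=0$ for all $i$, and $f_*y\in L$. Taking $L^r=L$ proves Theorem A. ∎

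## 4. Operads for the bar construction

We use operads in chain complexes of $R$-modules with $\mathcal O(0)=0$ and $\mathcal O(1)=R$. They form a model category whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections [Hi, BM]. An operad whose underlying graded operad is free on projective $R\Sigma_w$-modules in nonnegative degrees is cofibrant: attach the generators in order of arity, then degree.

For a cochain complex $C$, put $\mathrm{End}_C(w)=\mathrm{Hom}(C^{\otimes w},C)$ for $w\ge2$. An operation of degree $i$ lowers cohomological degree by $i$. Call two algebras *equivalent* if they are joined by a zigzag of algebra maps that are chain homotopy equivalences. The next lemma is standard (compare [BM]).

**Lemma 3.** *Let $\mathcal Q$ be a cofibrant operad.*

* **(a)** *Homotopic maps $f,g:\mathcal Q\to\mathrm{End}_C$ define equivalent algebras.*
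* **(b)** *If $C=M\oplus D$ with $D$ contractible, then every $\mathcal Q$-algebra structure on $C$ is equivalent to one on $M$.*

*Proof.* (a) Let $C^I$ be the path complex, with end maps $e_0,e_1:C^I\to C$ and constant-path map $c:C\to C^I$. Let $\mathcal O$ be the operad of triples
$$(\alpha_0,\alpha,\alpha_1)\in\mathrm{End}_C\times\mathrm{End}_{C^I}\times\mathrm{End}_C,\qquad e_i\alpha=\alpha_ie_i^{\otimes w}.$$
The projection $\mathcal O\to\mathrm{End}_C\times\mathrm{End}_C$ is surjective. The suboperad defined by $\alpha c^{\otimes w}=c\alpha_0$ has $\alpha_0=\alpha_1$. It surjects onto $\mathrm{End}_C$ with acyclic kernel
$$\mathrm{Hom}\big((C^I)^{\otimes w}/C^{\otimes w},\ \ker e_0\cap\ker e_1\big).$$
So $(f,f)$ lifts to $\mathcal O$. By homotopy lifting, so does $(f,g)$. This gives the zigzag $(C,f)\leftarrow C^I\to(C,g)$.

(b) Let $\pi:C\to M$ be the projection. The operad of pairs $(\alpha,\alpha')$ with $\pi\alpha=\alpha'\pi^{\otimes w}$ maps by quasi-isomorphisms to both $\mathrm{End}_C$ and $\mathrm{End}_M$. The structure map therefore lifts to it up to homotopy. Now use (a). ∎

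### The operad $\mathcal H$

For a complex $A$, let $\mathbf BA=T^c(sA)$ be the tensor coalgebra, where $s$ lowers cohomological degree by one. An *$\mathcal H$-algebra* structure on $A$ consists of:

* an $A_\infty$-structure, given by a coderivation $b$ of $\mathbf BA$ with components $m_w$ of arity $w\geq2$ and degree $w-2$;
* a unital, not necessarily associative, product $\mu:\mathbf BA\otimes\mathbf BA\to\mathbf BA$ that is a map of differential coalgebras. Its components $m_{i,j}$, for $i,j\ge1$, have arity $i+j$ and degree $i+j-1$.

The degrees refer to operations on $A$. Writing $\partial$ for the commutator with the internal differential, the structure equations are
$$\partial b=-b^2,\qquad\partial\mu=\mu(b\otimes1+1\otimes b)-b\mu.$$
Their components define a derivation of the free operad on the $\Sigma$-free generators $m_w$ and $m_{i,j}$. Applying $\partial$ to the right-hand sides shows that $\partial^2=0$. This defines a cofibrant operad $\mathcal H$.

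If all $m_{i,j}$ vanish, then $\mu$ is the shuffle product. By the word-length filtration, an equivalence of $\mathcal H$-algebras induces quasi-isomorphisms of bar constructions. These preserve products and coproducts.

Let $\mathcal S$ be the surjection operad [MS, BF]. The map $\mathcal S\to\mathrm{Com}$ is a trivial fibration, and $\mathcal S$ acts on normalized cochains, inducing the usual Steenrod operations. The cup product and the brace operations give a map $\eta:\mathcal H\to\mathcal S$ [GV]; see also [Yo, §1]. We use the following theorem of Adams and Baues [Ad, Ba], in its dual form.

> Let $X$ be simply connected of finite type, and let $C$ be the reduced normalized $R$-cochains of its $1$-reduced singular complex. With the product given by $\eta$ and the deconcatenation coproduct, $\mathbf BC$ models the cochains of $\Omega X$ with the cup product and the loop coproduct. In particular, $E_r(\mathbf BC)\cong E_r(\Omega X)$ as differential Hopf algebras.

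### The operad $\mathcal F$

Let $\mathcal C_\infty\to\mathrm{Com}$ be the Koszul resolution, which is a quasi-isomorphism over $R$ [Fr]. Its generators in arity $w$ are the dual of $\mathrm{Lie}(w)$, twisted by the sign representation and placed in degree $w-2$. Call this $R$-free module $\Lambda(w)$.

The $A_\infty$-operations of $\mathcal C_\infty$ vanish on shuffles, because shuffles annihilate Lie elements. Equivalently, $b$ is a derivation of the shuffle product. So there is a map
$$\sigma:\mathcal H\to\mathcal C_\infty,\qquad m_w\mapsto m_w,\quad m_{i,j}\mapsto0.$$

If $p\nmid w$, the Dynkin idempotent makes $\mathrm{Lie}(w)$ a summand of $R\Sigma_w$, so $\Lambda(w)$ is projective. Choose resolutions $Q(w)\to\Lambda(w)$ by finitely generated projective $R\Sigma_w$-modules, starting in degree $w-2$. Take $Q(w)=\Lambda(w)$ whenever $p\nmid w$.

Let $\mathcal F$ be the free graded operad on the $Q(w)$, and let $\varepsilon:\mathcal F\to\mathcal C_\infty$ be the induced surjection. We define the differential of $\mathcal F$ by induction on arity.

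In arity $w$, the map $\varepsilon$ on decomposables is a surjective quasi-isomorphism. Indeed, after filtering by the number of tree vertices, it is a sum of tensor products of the $R$-linear homotopy equivalences $Q(v)\to\Lambda(v)$ with $v<w$. Hence the composite of $Q(w)\to\Lambda(w)$ with the differential of $\mathcal C_\infty$ lifts to an equivariant chain map of degree $-1$ from $Q(w)$ to the decomposables of $\mathcal F(w)$. Add this lift to the differential of $Q(w)$.

This makes $\mathcal F$ cofibrant and $\varepsilon$ a trivial fibration. Put
$$W=\mathcal F(p),\qquad K=\ker\big(W\to\mathcal C_\infty(p)\big).$$
We record three facts.

**(F1)** *$W$ is a projective resolution of $R$ over $R\Sigma_p$.* The generators are projective by construction. The decomposables are projective because no $p$-cycle fixes a tree with $p$ labelled leaves and at least two vertices.

**(F2)** *The decomposables of $W$ are exactly $W_{<p-2}$.* Indeed, a tree with $v\ge2$ vertices has degree $p-1-v$. Consequently $K_i=0$ for $i<p-2$, $K_i=W_i$ for $i>p-2$, and $K_{p-2}=dW_{p-1}$ is the module of cycles of $W_{p-2}$. The complex $K$ is contractible over $R$.

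**(F3)** *In arities below $2p$, the kernel of $\varepsilon$ is the ideal generated by $K$.* In these arities, $Q(w)$ differs from $\Lambda(w)$ only for $w=p$.

## 5. The obstruction in arity $p$

Write $\Sigma=\Sigma_p$. We use the classical computation, for $i>0$,
$$H_i(\Sigma;R)=\begin{cases}\mathbb Z/p&i\equiv-1\\0&\text{otherwise,}\end{cases}\qquad H_i(\Sigma;\mathrm{sgn})=\begin{cases}\mathbb Z/p&i\equiv p-2\\0&\text{otherwise,}\end{cases}\tag{4}$$
with congruences modulo $2p-2$.

Let $M$ be an $\mathcal F$-algebra, and let $x$ be a mod $p$ cocycle of degree $2j+1$. Then $x^{\otimes p}$ spans the sign representation. By (F1) and the construction of Steenrod operations [Ma], the structure map
$$g:W\otimes_\Sigma M^{\otimes p}\to M$$
sends a generator of $H_{p-1}(\Sigma;\mathbb F_p\,x^{\otimes p})\cong\mathbb F_p$ to a unit multiple of $\mathcal P^j[x]$.

**Proposition 4.** *Let $M$ be a bounded complex of finitely generated free $R$-modules with $dM\subset pM$. Let $f:\mathcal F\to\mathrm{End}_M$ be an algebra structure for which $\mathcal P^j$ vanishes on $H^{2j+1}(M/p)$ for all $j$. Then $f$ is homotopic to a map $f'$ with $f'(K_i)=0$ for all $i\le2p-4$.*

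*Proof.* Put $Y=M^{\otimes p}$. Since $W$ is projective, the norm identifies $W\otimes_\Sigma Y$ with $(W\otimes Y)^\Sigma$. Consider the subcomplexes
$$S=(K_{\le2p-4}\otimes Y)^\Sigma\ \subset\ J=(K\otimes Y)^\Sigma\ \subset\ W\otimes_\Sigma Y.$$
We first show that $g|_S$ is null-homotopic.

*Step 1: the homology of $J$.* Summing the conjugates of an $R$-linear contraction of $K\otimes Y$ gives an equivariant null-homotopy of $p!\cdot\mathrm{id}$. So $pH(J)=0$.

Fix a homogeneous basis of $M$. Since $dM\subset pM$, the differential of $J/p$ comes from $K$ alone. Thus $J/p$ is the direct sum of the complexes $(K\otimes O)^\Sigma/p$, where $O$ runs over the spans of the $\Sigma$-orbits of basis tensors.

If the tensor is not of the form $x^{\otimes p}$, then $O$ is induced from a subgroup of order prime to $p$, so it is projective. Then $K\otimes O$ is an acyclic, bounded-below complex of projectives, and its invariants are contractible.

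If the tensor is $x^{\otimes p}$, then $O$ is the trivial or sign representation according as $|x|$ is even or odd. By (F2), the homology of $(K\otimes O)^\Sigma$ in $K$-degree $i$ is $H_i(\Sigma;O)$ for $i\ge p-2$, and zero for $i<p-2$.

It follows from (4) that, in $K$-degrees at most $2p-4$, the space $H(J/p)$ has a basis with two elements for each odd basis element $x$. They lie in $K$-degrees $p-1$ and $p-2$.

Represent the first by $z_x\in(K_{p-1}\otimes x^{\otimes p})^\Sigma$, and write $dz_x=pu_x$ in $J$. Then $u_x$ represents the second, up to a unit. Indeed, the part of $u_x$ coming from the differential of $K$ is the Bockstein of $z_x$, which is nonzero by (4). The part coming from the differential of $Y$ lies in the contractible summands.

*Step 2: the inclusion $S\to J$ factors, up to homotopy, through the subcomplex $J'$ spanned by all $z_x$ and $u_x$.*

The classes of these elements are independent in $H(J/p)$. Hence $J''=J/J'$ is $R$-free, and $H(J')\to H(J)$ is injective. So $H(J'')$ is a quotient of $H(J)$ and is killed by $p$.

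As $J''$ is a free complex over a principal ideal domain, there is a quasi-isomorphism $J''\to H(J'')$. It factors through $J''/p$. By Step 1, the map $S/p\to J''/p$ is zero on homology. It is therefore null-homotopic, being a map of complexes over a field. Hence the composite $S\to J''\to H(J'')$ is null-homotopic.

Since $S$ is a bounded free complex, $S\to J''$ is itself null-homotopic. Lifting a null-homotopy to $J$ deforms $S\to J$ into $J'$.

*Step 3: $g|_S$ is null-homotopic.* Modulo $p$, the element $g(z_x)$ represents a multiple of $\mathcal P^j[x]$, where $|x|=2j+1$. This class is zero by hypothesis. So $g(z_x)=d\xi_x+p\zeta_x$ for some $\xi_x,\zeta_x\in M$. Applying $d$ and dividing by $p$ gives $g(u_x)=d\zeta_x$.

Thus $z_x\mapsto\xi_x$, $u_x\mapsto\zeta_x$ is a null-homotopy of $g|_{J'}$. By Step 2, $g|_S$ is null-homotopic.

*Step 4: changing $f$.* Since $W_{p-2}/K_{p-2}=\Lambda(p)$ is $R$-free, $S$ is a graded direct summand of $(W_{\ge p-2}\otimes Y)^\Sigma$. Extend the null-homotopy of $g|_S$ by zero on a complement and on $(W_{<p-2}\otimes Y)^\Sigma$.

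Its adjoint is an equivariant map $h:W\to\mathrm{End}_M(p)$ of degree $1$ that vanishes on decomposables. The norm takes $K_{\le2p-4}\otimes Y$ into $S$. Hence $f-(\partial h+h\partial)$ vanishes on $K_{\le2p-4}$.

Put $\mathcal E=\mathrm{End}_M$, and choose a path object
$$\mathcal E\xrightarrow{c}\mathcal E^I\xrightarrow{(e_0,e_1)}\mathcal E\times\mathcal E$$
with the second map surjective. By projectivity, $(0,h)$ lifts to an equivariant map $\tilde h:W\to\mathcal E^I(p)$ vanishing on decomposables.

Let $\mathcal F'\subset\mathcal F$ be the suboperad generated in arities at most $p$. Define $\Phi:\mathcal F'\to\mathcal E^I$ to be $cf$ in arities below $p$, and $cf-(\partial\tilde h+\tilde h\partial)$ in arity $p$. This defines an operad map, because the correction is a chain map vanishing on decomposables. It satisfies $e_0\Phi=f|_{\mathcal F'}$.

The inclusion $\mathcal F'\subset\mathcal F$ is a cofibration and $e_0$ is a trivial fibration. So $\Phi$ extends to $\mathcal F$ with $e_0\Phi=f$. Take $f'=e_1\Phi$. ∎

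## 6. Proof of Theorem B

By cofibrancy, choose a map $\mathcal F\to\mathcal S$ over $\mathrm{Com}$, and a lift $\psi:\mathcal H\to\mathcal F$ of $\sigma$. The composite $\mathcal H\to\mathcal F\to\mathcal S$ and the map $\eta$ cover the same map to $\mathrm{Com}$, so they are homotopic. By Lemma 3(a), they give equivalent $\mathcal H$-algebra structures on the reduced cochains $C$ of $X$.

The reduced chain complex of $X$ is $R$-free with finitely generated homology. It is therefore the sum of a contractible complex and a finite free complex whose differential is divisible by $p$. Dualizing gives $C=M\oplus D$, with $D$ contractible, $dM\subset pM$, and $M/p\cong\widetilde H^*(X;\mathbb F_p)$. So $M$ is concentrated in degrees from $q+1$ to $2q(p-1)$.

By Lemma 3(b), the $\mathcal F$-algebra $C$ is equivalent to an algebra $(M,f)$. Equivalences preserve Steenrod operations, so Proposition 4 applies. Let $f'$ be the map it provides. Then $(M,f'\psi)$ is equivalent to the standard $\mathcal H$-algebra $C$.

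We claim that $f'\psi(m_{i,j})=0$ for all $i,j\geq1$. Put $w=i+j$.

* Suppose $w\le2p-3$. The element $\psi(m_{i,j})$ lies in $\ker\varepsilon$ and has degree $w-1\le2p-4$. All degrees in $\mathcal F$ are nonnegative. So by (F3), this element is a sum of composites, each involving an element of $K_{\le2p-4}$. Hence $f'$ kills it.
* Suppose $w\ge2p-2$. The values of the operation have degree at least
$$w(q+1)-(w-1)=wq+1>2q(p-1),$$
so they are zero.

Therefore $\mathbf BM$ carries the shuffle product, and its differential is both a derivation and a coderivation. Its dual is a tensor algebra $T(V)$ on a finitely generated free module $V$ in degrees at least $q$. The elements of $V$ are primitive, and the differential preserves the primitives.

These primitives are exactly the free graded Lie algebra $L=\mathbb L(V)$. This holds rationally by [MM], and it holds over $R$ because $L$ is an $R$-direct summand of $UL=T(V)$ by PBW. So $L$ is a connected, $R$-free dgl of finite type, and $\mathbf BM$ is dual to $UL$.

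This proves the first assertion. It also gives $E^r(\Omega X)\cong E^r(UL)$ as differential Hopf algebras. Theorem S now shows that all pages are enveloping. ∎

## 7. Sharpness and proof of Corollary C

**Example 1: the inequality $r>s$ in Theorem A is needed.** Take $p=3$ and $G=F_4$. By Borel [Bo],
$$H^*(F_4;\mathbb F_3)=\mathbb F_3[x_8]/(x_8^3)\otimes{\textstyle\bigwedge}(x_3,x_7,x_{11},x_{15}).$$
Cubes of positive-degree elements vanish, so $E^1$ is primitively generated. By PBW, a finite-dimensional enveloping algebra has dimension a power of $2$. Here the dimension is $48$, so $E^1$ is not enveloping.

**Example 2: hypothesis 2 of Theorem B is needed.** We use a standard suspension example. For $k\geq1$, put $Y=\mathbb CP^{kp}/\mathbb CP^{k-1}$ and $X=\Sigma Y$. Then $X$ is $2k$-connected and has dimension $2kp+1$. It satisfies hypothesis 1 with $q=2k$.

The generator of $H^{2k}(Y;\mathbb F_p)$ has nonzero $p$-th power, and $Y\to\Omega X$ is surjective on cohomology. So $E^1(\Omega X)$ is not primitively generated. Since $H_*(\Omega X;R)$ is torsion-free, no page is enveloping.

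**Example 3: a simply connected counterexample of dimension $2p$.** Let $\mathbb T$ be a maximal torus of $SU(p+1)$, and put $\mathrm{Fl}=SU(p+1)/\mathbb T$. Let $X$ be the $2p$-skeleton of the Bruhat decomposition of $\mathrm{Fl}$.

All cells are even-dimensional. So $X$ is simply connected, and $X\to\mathrm{Fl}$ is $(2p+1)$-connected. Hence
$$H^{2p}(\Omega\mathrm{Fl};\mathbb F_p)\to H^{2p}(\Omega X;\mathbb F_p)$$
is injective.

The inclusion $\mathbb T\to SU(p+1)$ is null-homotopic, so $\Omega\mathrm{Fl}\simeq\mathbb T\times\Omega SU(p+1)$ as spaces. The adjoint $\mathbb CP^p\to\Omega SU(p+1)$ of the reflection map is an isomorphism on $H^2$. So some class in $H^2(\Omega\mathrm{Fl};\mathbb F_p)$ has nonzero $p$-th power, and the same is true of its restriction to $\Omega X$. Thus $E^1(\Omega X)$ is not enveloping.

*Proof of Corollary C.* Put $k=\lceil q/2\rceil$. If $X$ is $q$-connected and $H^{2j+1}(X;\mathbb F_p)\neq0$, then $j\ge k$. So hypothesis 2 of Theorem B holds whenever $\dim X\le2kp$. Therefore
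$$N(q,p)\ge\min\{2kp,\ 2q(p-1)\}.$$

For $q=1$, the minimum is $2p-2$. Example 3 gives $N(1,p)\le2p-1$.

For $q\ge2$, the minimum is $2kp$. This is clear for even $q$. For odd $q\ge3$, it amounts to $q(p-2)\ge p$, which holds because $p\geq3$. Example 2 gives $N(q,p)\le2kp$. ∎

## References

[Ad] J. F. Adams, On the cobar construction, *Proc. Nat. Acad. Sci. USA* 42 (1956).

[An] D. J. Anick, Hopf algebras up to homotopy, *J. Amer. Math. Soc.* 2 (1989), 417–453.

[Ba] H.-J. Baues, The double bar and cobar constructions, *Compositio Math.* 43 (1981); The cobar construction as a Hopf algebra, *Invent. Math.* 132 (1998).

[BF] C. Berger and B. Fresse, Combinatorial operad actions on cochains, *Math. Proc. Cambridge Philos. Soc.* 137 (2004).

[BM] C. Berger and I. Moerdijk, Axiomatic homotopy theory for operads, *Comment. Math. Helv.* 78 (2003).

[Bo] A. Borel, Sur l'homologie et la cohomologie des groupes de Lie compacts connexes, *Amer. J. Math.* 76 (1954), 273–342.

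[Br1] W. Browder, Torsion in H-spaces, *Ann. of Math.* 74 (1961), 24–51.

[Br2] W. Browder, Higher torsion in H-spaces, *Trans. Amer. Math. Soc.* 108 (1963), 353–375.

[FC] O. Flynn-Connolly, An obstruction theory for strictly commutative algebras in positive characteristic, arXiv:2404.16681.

[Fr] B. Fresse, Koszul duality of operads and homology of partition posets, *Contemp. Math.* 346 (2004).

[GV] M. Gerstenhaber and A. Voronov, Homotopy G-algebras and moduli space operad, *Internat. Math. Res. Notices* (1995).

[Ha] S. Halperin, Universal enveloping algebras and loop space homology, *J. Pure Appl. Algebra* 83 (1992).

[Hi] V. Hinich, Homological algebra of homotopy algebras, *Comm. Algebra* 25 (1997); erratum, arXiv:math/0309453.

[Ma] J. P. May, A general algebraic approach to Steenrod operations, in *Lecture Notes in Math.* 168 (1970).

[Me] L. Menichi, On the cohomology algebra of a fiber, *Algebr. Geom. Topol.* 1 (2001), 719–742.

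[MM] J. Milnor and J. C. Moore, On the structure of Hopf algebras, *Ann. of Math.* 81 (1965).

[MS] J. McClure and J. Smith, Multivariable cochain operations and little $n$-cubes, *J. Amer. Math. Soc.* 16 (2003).

[S1] J. A. Scott, Algebraic structure in the loop space homology Bockstein spectral sequence, *Trans. Amer. Math. Soc.* 354 (2002), 3075–3084. Theorem numbers refer to arXiv:math/9912106.

[S2] J. A. Scott, A torsion-free Milnor–Moore theorem, arXiv:math/0103223.

[S3] J. A. Scott, Hopf algebras up to homotopy and the Bockstein spectral sequence, *Algebr. Geom. Topol.* 5 (2005), 119–128.

[Th] E. Thomas, The generalized Pontrjagin cohomology operations and rings with divided powers, *Mem. Amer. Math. Soc.* 27 (1957).

[Yo] J. Young, Brace bar-cobar duality, arXiv:1309.2820.
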